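\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{no}[theorem]{\S}

\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\Alg}{\mathbb A}
\newcommand{\g}{\mathfrak g}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Rr}{\mathcal R}
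\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\subset}{\subseteq}

\begin{document}
\title{Linearly repetitive Delone sets beyond substitution groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which $1$-connected nilpotent Lie groups contain aperiodic linearly repetitive Delone sets. For a metric that is homogeneous under dilations, such a set exists if and only if the Lie algebra has a basis with algebraic structure constants. For a Riemannian metric, the Lie algebra must in addition be stratifiable. The hull of every such set is minimal, uniquely ergodic and strongly aperiodic. This extends results of Beckus, Hartnick and Pogorzelski, who required a lattice and obtained strong aperiodicity in step two. We deduce that a finitely generated group of polynomial growth carries an aperiodic linearly repetitive configuration if and only if it is virtually a lattice in a Carnot group. We also construct a strongly aperiodic linearly repetitive Delone set in $\SL_2(\RR)$, which answers a question of the same authors.
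\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A Delone set in a group with a left-invariant metric is \emph{linearly repetitive} if there is a constant $C$ such that, for all $r\geq1$, each of its patterns of radius $r$ has a translated copy centred in every ball of radius $Cr$. In Euclidean space this condition was proposed as a model of perfect order by Lagarias and Pleasants \cite{LP03}, and primitive substitutions supply many aperiodic examples.

Beckus, Hartnick and Pogorzelski \cite{BHP} carried the substitution method over to \emph{substitution groups}. These are the $1$-connected nilpotent Lie groups whose Lie algebra is positively gradable and has a basis with rational structure constants. They proved that every such group contains a Delone set with trivial stabilizer which is linearly repetitive for a homogeneous metric and whose hull is minimal and uniquely ergodic. If the group is $2$-step nilpotent, their hull can be made \emph{strongly aperiodic}, which means that the group acts freely on it \cite[Theorems 1.6 and 1.7, Corollary 1.8]{BHP}. They leave strong aperiodicity in higher step open, pose the problem of deciding which locally compact groups contain such sets, and ask specifically about $\SL_2(\RR)$.

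We solve this problem for $1$-connected nilpotent Lie groups, in a class of metrics that contains all homogeneous and all Riemannian ones. The three hypotheses of \cite{BHP} turn out to play different roles:
\begin{itemize}
\item the restriction on the step can be dropped;
\item rational structure constants can be replaced by algebraic ones, and these are necessary;
\item positive gradability is necessary.
\end{itemize}

\subsection{The case of finitely generated groups}
The answer is simplest to state for word metrics. An infinite finitely generated group $\Gamma$ of polynomial growth has a subgroup of finite index which is a lattice in a $1$-connected nilpotent Lie group \cite{Gro81,CG90}. We call the Lie algebra $\g$ of that group the \emph{Lie algebra of $\Gamma$}. It is \emph{stratifiable}, or \emph{Carnot}, if $\g=\g_1\oplus\dots\oplus\g_s$ with $[\g_1,\g_j]=\g_{j+1}$ for all $j$, where $\g_{s+1}=0$.

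\begin{theorem}\label{ThmDiscrete}
For an infinite finitely generated group $\Gamma$ of polynomial growth, equipped with a word metric, the following are equivalent.
\begin{enumerate}[(i)]
\item For some finite alphabet $\Aa$ there is a linearly repetitive $\omega\in\Aa^\Gamma$ with trivial stabilizer.
\item There is a linearly repetitive $\omega\in\{0,1\}^\Gamma$ whose orbit closure is minimal, uniquely ergodic and strongly aperiodic.
\item The Lie algebra of $\Gamma$ is stratifiable.
\end{enumerate}
\end{theorem}

Consider for instance the $5$-dimensional Lie algebra with non-zero brackets $[X_1,X_2]=X_4$ and $[X_1,X_4]=[X_2,X_3]=X_5$. It is graded by the weights $1,1,2,2,3$, so \cite{BHP} provides aperiodic linearly repetitive configurations for a homogeneous metric. It is not stratifiable, since its centre has dimension one and the centre of its associated graded algebra has dimension two. Hence no such configurations exist for a word metric.

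\subsection{A framework for metrics}
Let $G\neq\{e\}$ be a $1$-connected nilpotent Lie group. We identify $G$ with its Lie algebra $\g$ through the exponential map. By a \emph{metric} on $G$ we always mean a proper left-invariant metric that induces the topology. We write $B_r$ for its open ball of radius $r$ around $e$, and $U_t$ for the open ball of radius $t$ around $0$ of a fixed Euclidean norm on $\g$.

\begin{definition}\label{DefAdm}
A metric is \emph{admissible} if there are $\kappa\geq1$ and maps $L_r\in\GL(\g)$ such that
\[
L_r(U_{1/\kappa})\subset B_r\subset B_{2r}\subset L_r(U_\kappa)\qquad\text{for all }r\geq1.
\]
The family $(L_r)$ is then called a \emph{frame}. The metric is \emph{self-similar} if it has a frame consisting of automorphisms of $\g$.
\end{definition}

Thus a metric is admissible if its large balls are roughly ellipsoids and satisfy a doubling condition. Every Riemannian metric is admissible (Lemma~\ref{LemRiem}). Following \cite{BHP}, we call $(G,d)$ a \emph{dilation group} if there is a one-parameter group of automorphisms $(D_r)_{r>0}$ with $d(D_rx,D_ry)=r\,d(x,y)$. Such a metric is self-similar, with frame $(D_r)_{r\geq1}$.

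\subsection{Existence of linearly repetitive Delone sets}
Let $\Alg=\overline\QQ\cap\RR$. We say that $\g$ is \emph{definable over} a field $K\subset\RR$ if it has a basis with structure constants in $K$. Our main result is the following.

\begin{theorem}[Classification]\label{ThmMain}
Let $G$ be a $1$-connected nilpotent Lie group with an admissible metric $d$. The following are equivalent.
\begin{enumerate}[(i)]
\item $G$ contains a linearly repetitive Delone set with trivial stabilizer.
\item $G$ contains a linearly repetitive Delone set whose hull is minimal, uniquely ergodic and strongly aperiodic.
\item $\g$ is definable over $\Alg$ and $d$ is self-similar.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{CorMain}
The equivalent conditions of Theorem~\ref{ThmMain} hold
\begin{enumerate}[(a)]
\item for a dilation group $(G,d)$ if and only if $\g$ is definable over $\Alg$;
\item for a Riemannian metric if and only if $\g$ is stratifiable and definable over $\Alg$;
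\item for some admissible metric if and only if $\g$ is positively gradable and definable over $\Alg$.
\end{enumerate}
\end{corollary}

The arithmetic condition is forced by much less than linear repetitivity. A Delone set $\Lambda$ has \emph{finite local complexity} if $\Lambda^{-1}\Lambda$ meets every compact set in a finite set.

\begin{theorem}[Finite local complexity]\label{ThmFLC}
A $1$-connected nilpotent Lie group contains a Delone set of finite local complexity if and only if its Lie algebra is definable over $\Alg$.
\end{theorem}

\begin{example}
The family (147E) of \cite{Gon98} consists of $7$-dimensional $3$-step stratifiable Lie algebras $\g_\mu$, $\mu\neq0,1$, with structure constants in $\ZZ[\mu]$; see also \cite[Section 8.1]{BHP}. Over $\CC$ they are classified by
\[
I(\mu)=\frac{(1-\mu+\mu^2)^3}{\mu^2(1-\mu)^2}.
\]
Applying automorphisms of $\CC$ shows that every field over which $\g_\mu$ is definable contains $I(\mu)$. Since $I(\sqrt2)=(19+3\sqrt2)/2$, the group with $\mu=\sqrt2$ has no lattice. It nevertheless contains strongly aperiodic linearly repetitive Delone sets. The group with $\mu=\pi$ contains no Delone set of finite local complexity at all.
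\end{example}

\subsection{Application to substitution systems}
Strong aperiodicity in Theorem~\ref{ThmMain} does not depend on our particular construction. The next theorem applies to Delone sets whose points carry finitely many colours, and in particular to configurations on lattices.

\begin{theorem}[Strong aperiodicity]\label{ThmFree}
Let $G$ be a $1$-connected nilpotent Lie group with an admissible metric. If a linearly repetitive coloured Delone set is not fixed by any non-trivial central element, then its hull is minimal, uniquely ergodic and strongly aperiodic.
\end{theorem}

In the terminology of \cite{BHP} we obtain the following strengthening of \cite[Theorems 1.6(f) and 1.7]{BHP}.

\begin{corollary}\label{CorSubst}
Let $\mathcal S$ be a substitution datum over any dilation datum of any substitution group, and let $\Gamma\curvearrowright\Omega(S)$ be the associated subshift.
\begin{enumerate}[(a)]
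\item If $\mathcal S$ is primitive and the action is faithful, then $\Omega(S)$ is strongly aperiodic and uniquely ergodic.
\item If $\mathcal S$ is non-periodic, then $\Omega(S)$ is strongly aperiodic.
\end{enumerate}
\end{corollary}

\subsection{Beyond nilpotent groups}
The question in \cite[Section 1.6]{BHP} is whether $\SL_2(\RR)$ contains a linearly repetitive Delone set of unbounded pattern complexity. The answer is positive.

\begin{theorem}\label{ThmSL}
The group $\SL_2(\RR)$ contains a Delone set which is linearly repetitive for every left-invariant Riemannian metric and whose hull is minimal, uniquely ergodic and strongly aperiodic. Its pattern complexity is unbounded.
\end{theorem}

We do not classify general locally compact groups. We also do not know whether admissibility can be weakened to volume doubling in Corollary~\ref{CorMain}(c). Some condition on the metric is needed, since every repetitive Delone set becomes linearly repetitive when the metric is composed with a sufficiently slowly growing concave function.

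\subsection{Related work}
Machado \cite{Mac20} proved that $G$ contains an approximate lattice in the sense of \cite{BH18} if and only if $\g$ is definable over $\Alg$. This contains the ``if'' part of Theorem~\ref{ThmFLC}. Our ``only if'' part extends his criterion to Delone sets which need not be approximate subgroups. Cornulier \cite{Cor16} showed that the systolic growth of a nilpotent lattice is equivalent to its word growth exactly in the Carnot case. Theorem~\ref{ThmDiscrete} is an aperiodic counterpart of this result, with return sets of patterns in place of subgroups of finite index.

In Euclidean space, the repulsion property behind Theorem~\ref{ThmFree} goes back to Solomyak \cite{Sol98}; see also \cite{Len04}. We deduce unique ergodicity from it by comparing frequencies of patterns, a method familiar from linearly recurrent subshifts \cite{Dur00}. For metrics of exact polynomial growth, unique ergodicity was already proved in \cite{BHP25}. Our construction combines Meyer's arithmetic model sets \cite{Mey72,BH18} with sequences of substitutions in the spirit of \cite{Dur00}.

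Deforming a tiling through its finitely many displacement vectors is a technique of Sadun and Williams \cite{SW03}; see \cite{Han24} for tilings of rational nilpotent groups. Averaging of cocycles underlies the Ruelle--Sullivan map \cite{KP06} and the quasi-isometry invariance of the cohomology of nilpotent groups \cite{Sha04,Sau06}. We combine these two ideas with Moser's path method and semialgebraic geometry. No result on the quasi-isometric classification of nilpotent groups is used. Theorem~\ref{ThmSL} rests on a Toeplitz configuration of a well-known kind \cite{CP08,CCG23} and on expansion in congruence quotients \cite{SG19}.

Section~\ref{SecFrame} fixes notation. Section~\ref{SecFree} proves Theorem~\ref{ThmFree} and Corollary~\ref{CorSubst}. The necessity of the conditions in Theorem~\ref{ThmMain} is shown in Section~\ref{SecRigid} and their sufficiency in Section~\ref{SecExist}. Section~\ref{SecClass} assembles the classification theorems, and Section~\ref{SecSL} treats $\SL_2(\RR)$.

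\section{The framework}\label{SecFrame}

This section collects elementary facts on brackets, metrics and hulls. Up to the end of Section~\ref{SecClass}, $G$ denotes a $1$-connected nilpotent Lie group of dimension $m\geq1$.

\subsection{Brackets}
\begin{no}\label{ParBrackets}
For a commutative $\QQ$-algebra $R$, let $\Nn(R)$ be the set of Lie brackets on $R^m$ for which all iterated brackets of $m+1$ elements vanish. It is defined by polynomial equations over $\QQ$ in the structure constants. For $c\in\Nn(R)$ the Baker--Campbell--Hausdorff series defines a group law
\[
x*_cy=x+y+\tfrac12c(x,y)+\cdots
\]
on $R^m$. This is a polynomial in $(c,x,y)$ with rational coefficients, of degree at most $m$ in $(x,y)$.

We put $\Nn=\Nn(\RR)$ and $G_c=(\RR^m,*_c)$. After choosing a basis we have $G=G_c$ for some $c\in\Nn$. In $G_c$ we have $e=0$ and $x^n=nx$ for $n\in\ZZ$. Lebesgue measure $\vol$ is a Haar measure, and the centralizer of an element is a linear subspace. Products of elements or subsets of $G_c$ are always group products.

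The group $\GL_m(\RR)$ acts on $\Nn$ by $(g.c)(x,y)=g\,c(g^{-1}x,g^{-1}y)$. The orbits are the isomorphism classes, and the stabilizer of $c$ is $\Aut(c)=\Aut(G_c)$. The derivative of this action in the direction of a matrix $A$ is
\[
(A\diamond c)(x,y)=A\,c(x,y)-c(Ax,y)-c(x,Ay).
\]
\end{no}

\subsection{Admissible metrics}
We write $|x|=d(e,x)$.

\begin{lemma}\label{LemFrame}
Let $(L_r)$ be a frame for a metric on $G=G_c$, let $r\geq1$ and let $k\in\NN$.
\begin{enumerate}[(a)]
\item $L_r(U_{k/\kappa})\subset B_{kr}$ and $B_{r/k}\subset L_r(U_{\kappa/k})$.
\item $B_{2^kr}\subset L_r(U_{\kappa^{2k+1}})$. If $r\geq2^k$, then $L_r(U_{\kappa^{-2k-1}})\subset B_{r/2^k}$.
\item $\vol(B_{2r})\leq\kappa^{2m}\vol(B_r)$.
\item The rescaled brackets $c_r:=L_r^{-1}.c$ form a bounded set.
\item If $(L_r')$ is another frame, then $\{L_r^{-1}L_r':r\geq1\}$ is relatively compact in $\GL_m(\RR)$.
\end{enumerate}
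\end{lemma}

\begin{proof}
Since $x^k=kx$, the scalar multiple $kB_s$ lies in $B_{ks}$ for all $s>0$. This gives (a). Definition~\ref{DefAdm} implies $B_{2r}\subset\kappa^2B_r$, which gives (b) and (c). The polynomial map $*_{c_r}$ has degree at most $m$ and sends $U_{1/\kappa}\times U_{1/\kappa}$ into $U_\kappa$. Its coefficients are therefore bounded independently of $r$, and its quadratic part is $\frac12c_r$. This proves (d). Finally, $L'_r(U_{1/\kappa'})\subset B_r\subset L_r(U_\kappa)$ bounds $L_r^{-1}L'_r$, and the inverse is bounded by symmetry.
\end{proof}

\begin{lemma}\label{LemRiem}
A left-invariant Riemannian metric on $G$ is admissible. It is self-similar if and only if $\g$ is stratifiable, and then the dilations of any stratification form a frame.
\end{lemma}

\begin{proof}
Let $\g^1\supseteq\g^2\supseteq\cdots$ be the lower central series and choose complements $\g^j=\g_j\oplus\g^{j+1}$. Let $\delta_r$ act on $\g_j$ as multiplication by $r^j$. By Guivarc'h's estimate \cite{Gui73,Bre14}, the ratio of $1+|x|$ and $1+\max_j\|x_j\|^{1/j}$ is bounded above and below, where $x=\sum x_j$ with $x_j\in\g_j$. Hence $(\delta_r)$ is a frame. If $(\g_j)$ is a stratification, it consists of automorphisms.

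Conversely, let $(L_r)$ be a frame of automorphisms. Then $\delta_r^{-1}.c=(\delta_r^{-1}L_r).c$ stays in a compact subset of the orbit of $c$, by Lemma~\ref{LemFrame}(e). As $r\to\infty$ it converges to the bracket of the associated graded Lie algebra, which is stratifiable. So $\g$ is stratifiable.
\end{proof}

\subsection{Coloured Delone sets}
\begin{no}
A \emph{coloured Delone set} is a map $\omega:G\to\Aa\sqcup\{\square\}$, with $\Aa$ finite, whose support $\omega^{-1}(\Aa)$ is uniformly discrete and relatively dense. Delone sets are the case $|\Aa|=1$. The group acts by $(g\omega)(x)=\omega(g^{-1}x)$. The \emph{hull} $\Omega_\omega$ is the orbit closure of $\omega$, each colour class being given the Chabauty--Fell topology. We write
\[
x\sim_ry\quad\Longleftrightarrow\quad\omega(xu)=\omega(yu)\text{ for all }u\in B_r.
\]
This is an equivalence relation, and
\begin{equation}\label{EqShift}
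x\sim_ry\quad\Longrightarrow\quad xh\sim_{r-|h|}yh.
\end{equation}
We call $\omega$ \emph{linearly repetitive} with constant $C\geq1$ if for all $r\geq1$ and $x,y\in G$ there is $x'\in yB_{Cr}$ with $x'\sim_rx$. Up to the value of $C$ this is the notion used in \cite{BHP,BHP25}. The same definition applies to configurations on a discrete group.
\end{no}

\begin{no}\label{ParHull}
Let $\omega$ be linearly repetitive. Every point of its support is $\sim_r$-equivalent to one of the finitely many support points in $B_{Cr}$, so the support has finite local complexity.

It follows that every $\omega'\in\Omega_\omega$ agrees on any given ball with a translate of $\omega$. Indeed, if $g_n\omega\to\omega'$, choose support points $x_n$ of $g_n\omega$ converging to some $x$. Then $x_n^{-1}g_n\omega\to x^{-1}\omega'$, and the terms of this sequence have only finitely many restrictions to each ball. Consequently $\omega'$ has exactly the same patterns as $\omega$ and is linearly repetitive with the same constant. In particular $\Omega_\omega$ is minimal.
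\end{no}

\begin{no}\label{ParSusp}
Let $\Gamma<G$ be a uniform lattice. A configuration in $\Aa^\Gamma$ is a coloured Delone set with support $\Gamma$, and the two notions of linear repetitivity agree. Its hull is the suspension $G\times_\Gamma\Omega$ of its $\Gamma$-orbit closure $\Omega$. A suspension is minimal, uniquely ergodic or free if and only if the underlying $\Gamma$-system is; compare \cite[Section 7]{BHP}. These facts do not use nilpotency.
\end{no}

\section{Strong aperiodicity}\label{SecFree}

We now show that equal patterns repel each other, and deduce Theorem~\ref{ThmFree}. Throughout this section the metric is admissible with frame $(L_r)$.

\subsection{Repulsion of patterns}
\begin{proposition}[Repulsion]\label{PropRep}
Let $\omega$ be a linearly repetitive coloured Delone set which is not fixed by any non-trivial central element. Then there are $\varepsilon>0$ and $r_0\geq1$ such that $x\sim_ry$, $x\neq y$ and $r\geq r_0$ imply $d(x,y)\geq\varepsilon r$.
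\end{proposition}

The idea is to push a short local period into the centre by taking commutators. The following lemma keeps these commutators short and non-trivial.

\begin{lemma}\label{LemConj}
\begin{enumerate}[(a)]
\item If $r_n\to\infty$, $|g_n|/r_n\to0$ and $|h_n|<r_n$, then $|h_n^{-1}g_nh_n|/r_n\to0$.
\item There is $\eta\in(0,\frac14]$ such that, for every $r\geq4$ and every proper linear subspace $\mathfrak z\subset\g$, some ball $yB_{\eta r}$ with $y\in B_{r/4}$ is disjoint from $\mathfrak z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{LemFrame}(a) and (b), a sequence $(x_n)$ satisfies $|x_n|/r_n\to0$ if and only if $L_{r_n}^{-1}x_n\to0$. Now $L_{r_n}^{-1}(h_n^{-1}g_nh_n)$ is a fixed polynomial in $c_{r_n}$, $L_{r_n}^{-1}h_n$ and $L_{r_n}^{-1}g_n$ which vanishes when the last argument does. The first two arguments are bounded, so the claim follows.

(b) Choose $t>0$ with $L_r(U_{2t})\subset B_{r/4}$ for all $r\geq4$. Since the $c_r$ are bounded, there is $t'>0$ such that $y'*_{c_r}U_{t'}\subset y'+U_t$ for all $r$ and all $y'$ of norm $t$. Choose $\eta\leq\frac14$ with $B_{\eta r}\subset L_r(U_{t'})$ for all $r$. Take $y'$ of norm $t$ orthogonal to $L_r^{-1}\mathfrak z$. Then $y'+U_t$ misses $L_r^{-1}\mathfrak z$, so $y=L_ry'$ has the required property.
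\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropRep}]
Let $C$ be the constant of linear repetitivity. If the assertion fails, there are sequences with
\begin{equation}\label{EqShort}
r_n\to\infty,\qquad g_n\neq e,\qquad|g_n|/r_n\to0,\qquad x_n\sim_{r_n}x_ng_n.
\end{equation}
Let $\{e\}=Z_0\subset Z_1\subset\cdots$ be the upper central series of $G$. Among all such sequences, choose one with all $g_n\in Z_j$ and $j$ minimal. We consider only large $n$.

First, $g_n$ is not central. Suppose it is, and put $s=|g_n|+1$, so that $Cs\leq r_n$. Given $y\in G$, choose $h\in B_{Cs}$ with $x_nh\sim_sy$. Then
\[
\omega(g_ny)=\omega(yg_n)=\omega(x_nhg_n)=\omega(x_ng_nh)=\omega(x_nh)=\omega(y).
\]
So $g_n$ fixes $\omega$, contrary to the hypothesis.

The centralizer of $g_n$ is thus a proper subspace. Put $s_n=\eta r_n/C$. By Lemma~\ref{LemConj}(b) and linear repetitivity, there is $h_n\in B_{r_n/2}$ which does not commute with $g_n$ and satisfies $x_nh_n\sim_{s_n}x_n$. Let $k_n=h_n^{-1}g_nh_n$. By Lemma~\ref{LemConj}(a) we have $|k_n|/s_n\to0$. Using \eqref{EqShift} twice, we obtain the following chain of equivalences at radius $s_n/2$:
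\[
x_nk_n\ \sim\ x_nh_nk_n=x_ng_nh_n\ \sim\ x_nh_n\ \sim\ x_n\ \sim\ x_ng_n.
\]
Therefore \eqref{EqShort} holds with $s_n/2$, $g_n^{-1}k_n$ and $x_ng_n$ in place of $r_n$, $g_n$ and $x_n$. But $g_n^{-1}k_n$ is a commutator of $g_n$ and $h_n$, so it lies in $Z_{j-1}$. This contradicts the minimality of $j$.
\end{proof}

\subsection{From repulsion to freeness and unique ergodicity}
\begin{proof}[Proof of Theorem~\ref{ThmFree}]
By \S\ref{ParHull} the hull is minimal, and the conclusion of Proposition~\ref{PropRep} holds for all its elements with the same constants. If $g$ fixes $\omega'\in\Omega_\omega$, then $g\sim_re$ with respect to $\omega'$ for all $r$. Hence $g=e$.

Since $G$ is amenable, there is an invariant probability measure $\mu$ on $\Omega_\omega$. Let $\Omega_0=\{\omega'\in\Omega_\omega:\omega'(e)\neq\square\}$. For a Borel set $A\subset\Omega_0$, the left side of the formula
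\[
\int\#\{x\in B:x^{-1}\omega'\in A\}\,d\mu(\omega')=\nu_\mu(A)\vol(B)
\]
is a left-invariant Radon measure as a function of $B\subset G$. The formula therefore defines a finite non-zero measure $\nu_\mu$ on $\Omega_0$.

Let $A$ be a non-empty $r$-cylinder, that is, the set of elements of $\Omega_0$ with a prescribed restriction to $B_r$. For large $r$ and every $\omega'$, the set $\{x:x^{-1}\omega'\in A\}$ has at least one point in $B_{Cr}$ and at most one point in $B_{\varepsilon r/2}$. Thus
\[
\vol(B_{Cr})^{-1}\leq\nu_\mu(A)\leq\vol(B_{\varepsilon r/2})^{-1}.
\]
By Lemma~\ref{LemFrame}(c), the ratio of these bounds is at most a constant $C'$. The $r$-cylinders form finite partitions which refine each other and generate the Borel sets. Hence $\nu_\mu\leq C'\nu_{\mu'}$ for any two invariant probability measures $\mu,\mu'$.

If $\mu\neq\mu'$ were both ergodic, there would be an invariant Borel set $\Xi$ with $\mu(\Xi)=1$ and $\mu'(\Xi)=0$. Then $\nu_\mu(\Xi\cap\Omega_0)>0=\nu_{\mu'}(\Xi\cap\Omega_0)$, which is impossible.
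\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorSubst}]
(a) By \cite[Theorem 1.6(c),(d)]{BHP}, the subshift is minimal and consists of linearly repetitive configurations. A central element fixing one of them lies in $\Gamma$ and fixes all of them, so it is trivial. Now apply Theorem~\ref{ThmFree} and \S\ref{ParSusp}.

(b) Let $D$ be the dilation by the stretch factor and $V$ the bounded fundamental domain. We use two facts about the substitution map $S$. It satisfies $S^n(\gamma\omega)=D^n(\gamma)S^n(\omega)$, and for non-periodic data the stabilizer of every element of $S^n(\Aa^\Gamma)$ lies in $D^n(\Gamma)$ \cite[Section 3.1 and Proposition 4.17]{BHP}.

Since $\Gamma=D^n(\Gamma)(D^n(V)\cap\Gamma)$, the set
\[
\Gamma S^n(\Aa^\Gamma)=\bigcup_{\gamma\in D^n(V)\cap\Gamma}\gamma^{-1}S^n(\Aa^\Gamma)
\]
is closed. It contains $\Omega(S)$, because every sufficiently large legal patch occurs in the $k$-th iterate of a letter for some $k\geq n$. Suppose that $g\in\Gamma$ fixes a point of $\Omega(S)$. Then for each $n$ there is $v_n\in V$ with $D^n(v_n)\,g\,D^n(v_n)^{-1}\in D^n(\Gamma)$. The elements $v_nD^{-n}(g)v_n^{-1}$ lie in $\Gamma$ and tend to $e$. Hence $g=e$.
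\end{proof}

\section{Rigidity of brackets}\label{SecRigid}

The purpose of this section is to prove the necessary conditions. A Delone set of finite local complexity has finitely many short displacements, and these satisfy finitely many relations $ss'=s''$. We show that a deformation of the bracket which preserves these relations is trivial, with a uniform bound. The bound is what allows us to pass to limits of brackets. In this section all norms, including those of matrices, are Euclidean.

\subsection{Infinitesimal rigidity}
\begin{no}
Let $\RR[\tau]$, with $\tau^2=0$, be the ring of dual numbers. For $k\in\NN$ and $\Rr\subset\{1,\dots,k\}^3$ consider the real algebraic set
\[
X_\Rr=\{(c,s_1,\dots,s_k)\in\Nn\times(\RR^m)^k:\ s_i*_cs_j=s_l\text{ for all }(i,j,l)\in\Rr\}.
\]
A \emph{tangent vector} at $z\in X_\Rr$ is a real vector $\dot z=(\dot c,\dot s_1,\dots,\dot s_k)$ such that $z+\tau\dot z$ satisfies the same equations, including those of $\Nn$, over $\RR[\tau]$. The velocity of a differentiable path in $X_\Rr$ is a tangent vector. We call $z$ \emph{$C$-rigid} if for every tangent vector $\dot z$ at $z$ there is a matrix $A$ with
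\[
\dot c=A\diamond c\qquad\text{and}\qquad\|A\|\leq C\|\dot z\|.
\]

For each $b>0$ fix $b'>0$ such that $U_bU_1U_b\subset U_{b'}$ in $G_c$ whenever $\|c\|\leq b$. Let $\Nn_{b,k}$ be the set of $c\in\Nn$ with $\|c\|\leq b$ for which there is a subset $M\subset G_c$ with
\begin{equation}\label{EqNet}
MU_b=G_c\qquad\text{and}\qquad\#(M^{-1}M\cap U_{b'})\leq k.
\end{equation}
\end{no}

\begin{lemma}[Averaging]\label{LemAverage}
For every $b$ there is $C\in\NN$ with the following property. Let $\|c\|\leq b$ and let $M$ satisfy \eqref{EqNet}. Let $s_1,s_2,\dots$ be the distinct elements of $M^{-1}M\cap U_{b'}$, and let $\Rr$ be the set of all triples with $s_is_j=s_l$. Then $z=(c,s_1,s_2,\dots)\in X_\Rr$ is $C$-rigid.
\end{lemma}

\begin{proof}
Let $\dot z$ be a tangent vector, and let $\widehat G$ be the real Lie group $\RR[\tau]^m$ with the group law of $c+\tau\dot c$. Reduction modulo $\tau$ is a homomorphism $\widehat G\to G_c$. The elements $\widehat{s_i}=s_i+\tau\dot s_i$ satisfy $\widehat{s_i}\,\widehat{s_j}=\widehat{s_l}$ whenever $s_is_j=s_l$.

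Write each $g\in G_c$ as $g=p(g)q(g)$ with $p(g)\in M$ and $q(g)\in U_b$. For $h\in U_1$, the element
\[
s(g,h):=p(g)^{-1}p(gh)=q(g)\,h\,q(gh)^{-1}
\]
is one of the $s_i$. Regard $q(g)$ and $q(gh)$ as elements of $\widehat G$ with zero $\tau$-part, and form the product
\[
\beta(g,h):=q(g)^{-1}\,\widehat{s(g,h)}\,q(gh)=h+\tau v(g,h)
\]
in $\widehat G$. The vector $v(g,h)$ is linear in $\dot c$ and one of the $\dot s_i$, with coefficients that are polynomials in $c$, $q(g)$, $s(g,h)$ and $q(gh)$. Hence $\|v(g,h)\|\leq C_0\|\dot z\|$, where $C_0$ depends only on $b$ and $m$. If $h,h',hh'\in U_1$, then $s(g,h)s(gh,h')=s(g,hh')$, and so
\begin{equation}\label{EqCocycle}
\beta(g,h)\,\beta(gh,h')=\beta(g,hh').
\end{equation}

The group $G_c$ is nilpotent, so it is amenable as a discrete group. Choose a right-invariant mean on all bounded functions on $G_c$. Let $\bar v(h)$ be the mean of $g\mapsto v(g,h)$, and put $\bar\beta(h)=h+\tau\bar v(h)$. For fixed $h$ and $h'$, the product $(h+\tau v)(h'+\tau v')$ is an affine function of $(v,v')$, because $\tau^2=0$. We may therefore average \eqref{EqCocycle} and obtain
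\[
\bar\beta(h)\bar\beta(h')=\bar\beta(hh')\qquad(h,h',hh'\in U_1).
\]
In particular $\bar v(h)=n\bar v(h/n)$ for $h\in U_1$ and $n\in\NN$. Since $\bar v$ is bounded, it is continuous at $0$. Thus $\bar\beta$ is a continuous local homomorphism of Lie groups. In exponential coordinates it agrees near $0$ with a homomorphism of Lie algebras, and by the scaling relation it does so on all of $U_1$.

So $\bar v$ is the restriction of a linear map $A$ with $\|A\|\leq\sqrt m\,C_0\|\dot z\|$, and $x\mapsto x+\tau Ax$ is a homomorphism from $c$ to $c+\tau\dot c$. The $\tau$-part of the last statement reads $\dot c=A\diamond c$.
\end{proof}

\subsection{From infinitesimal to global rigidity}
\begin{no}\label{ParSemi}
We use the following facts from \cite[Chapters 2 and 5]{BCR98}. A subset of $\RR^n$ defined by a first-order formula with coefficients in $\Alg$ is semialgebraic over $\Alg$. Such a set has finitely many connected components. Each of them is semialgebraic, contains a point of $\Alg^n$, and is connected by continuous semialgebraic paths. If $z_0$ lies in the closure of a semialgebraic set $Y$, then there is a continuous semialgebraic path $z$ with $z(0)=z_0$ and $z((0,1])\subset Y$. Finally, the coordinates of a continuous semialgebraic path on $[0,1]$ are monotone and $C^1$ on the open intervals of a finite subdivision. In particular, the path is absolutely continuous.
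\end{no}

\begin{lemma}\label{LemPath}
Let $Y$ be a connected component of the set of $C$-rigid points of $X_\Rr$, where $C\in\NN$. Then the brackets of all points in the closure of $Y$ are isomorphic to each other and definable over $\Alg$.
\end{lemma}

\begin{proof}
Being $C$-rigid is a first-order condition with rational coefficients. So $Y$ is semialgebraic and contains a point with coordinates in $\Alg$. By \S\ref{ParSemi} it suffices to show that $c(0)\cong c(1)$ for every continuous semialgebraic path $z(t)=(c(t),\dots)$ with $z((0,1])\subset Y$.

For all but finitely many $t$, let $A(t)$ be the solution of $\dot c(t)=A\diamond c(t)$ of least norm. This function is semialgebraic, hence measurable. It is integrable since $\|A(t)\|\leq C\|\dot z(t)\|$. The linear equation $\dot g=A(t)g$, $g(0)=1$, therefore has an absolutely continuous solution $g:[0,1]\to\GL_m(\RR)$. Both $c(t)$ and $g(t).c(0)$ are absolutely continuous solutions of the linear equation $\dot y=A(t)\diamond y$ with initial value $c(0)$. By uniqueness, $c(1)=g(1).c(0)$.
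\end{proof}

\begin{proposition}[Rigidity]\label{PropRigid}
\begin{enumerate}[(a)]
\item If $G$ contains a Delone set of finite local complexity, then $\g$ is definable over $\Alg$.
\item If a sequence in $\Nn_{b,k}$ converges, then its limit is isomorphic to one of its terms.
\end{enumerate}
\end{proposition}

\begin{proof}
A Delone set of finite local complexity satisfies \eqref{EqNet} for suitable $b\geq\|c\|$ and $k$. So (a) follows from Lemmas~\ref{LemAverage} and~\ref{LemPath}.

For (b), Lemma~\ref{LemAverage} attaches to the terms of the sequence $C$-rigid points $z_n\in X_{\Rr_n}$, with a common $C$. These points are bounded. There are only finitely many possibilities for $X_{\Rr_n}$ and for the component containing $z_n$. Along a subsequence, the $z_n$ thus lie in one component and converge. Now apply Lemma~\ref{LemPath}.
\end{proof}

\subsection{Self-similarity of the metric}
\begin{proposition}\label{PropNec}
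Let $d$ be an admissible metric on $G$. If $G$ contains a linearly repetitive coloured Delone set with trivial stabilizer, then $\g$ is definable over $\Alg$ and $d$ is self-similar.
\end{proposition}

\begin{proof}
The first assertion follows from \S\ref{ParHull} and Proposition~\ref{PropRigid}(a). For the second, let $(L_r)$ be a frame and consider the return sets
\[
T_r=\{x\in G:x\sim_re\}.
\]
By linear repetitivity $T_rB_{Cr}=G$. By Lemma~\ref{LemFrame} there are constants $b$ and $t$ such that, for all $r\geq1$,
\[
\|c_r\|\leq b,\qquad B_{Cr}\subset L_r(U_b),\qquad L_r(U_{b'})\subset B_{tr}.
\]

We claim that $\#(T_r^{-1}T_r\cap B_{tr})$ is bounded for large $r$. Let $x,xs\in T_r$ with $|s|<tr$. Choose $x'\in B_{C(t+1)r}$ with $x'\sim_{(t+1)r}x$. By \eqref{EqShift}, both $x'$ and $x's$ belong to $P_r:=T_r\cap B_{t'r}$, where $t'=C(t+1)+t$. So $s\in P_r^{-1}P_r$. By Proposition~\ref{PropRep}, the points of $P_r$ are $\varepsilon r$-separated. Hence $\#P_r\leq\vol(B_{(t'+\varepsilon)r})/\vol(B_{\varepsilon r/2})$, which is bounded by Lemma~\ref{LemFrame}(c). This proves the claim.

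The sets $L_r^{-1}(T_r)\subset G_{c_r}$ now show that there are $k$ and $r_1$ with $c_r\in\Nn_{b,k}$ for all $r\geq r_1$. Each $c_r$ is isomorphic to $c$. By Proposition~\ref{PropRigid}(b), the closure of $\{c_r:r\geq r_1\}$ is a compact subset of the orbit of $c$. Orbits of real algebraic actions are locally closed, so this orbit is homeomorphic to $\GL_m(\RR)/\Aut(c)$. We can therefore write $c_r=q_r.c$ with $q_r$ in a compact subset of $\GL_m(\RR)$. Then $L_rq_r\in\Aut(c)$. These maps, together with the identity for $r<r_1$, form a frame.
\end{proof}

\section{Existence of linearly repetitive Delone sets}\label{SecExist}

In this section $\g$ is definable over $\Alg$. Since $G$ need not have a lattice, we build substitutions which act on subsets of a model set. Since the metric need not come from a single dilation, we allow a different automorphism at each level.

\subsection{Arithmetic data}
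\begin{no}\label{ParArith}
Fix a basis of $\g$ with structure constants in a number field $K\subset\RR$, and let $\Oo$ be the ring of integers of $K$. After multiplying all basis vectors by a suitable integer, the group law has coefficients in $\Oo$. This rescaling does not change the matrices of automorphisms. Now
\[
\Sigma=\Oo^m\qquad\text{and}\qquad\Sigma'=(2\Oo)^m
\]
are subgroups of $G$. Write $K\otimes_\QQ\RR=\RR\times J$, where the first factor is the given embedding. We denote the $J$-component of a number, vector or matrix over $K$ by a star. Then $x\mapsto x^*$ is a homomorphism from $\Sigma$ to the nilpotent Lie group $H=(J^m,*_{c^*})$, which is trivial if $K=\QQ$. Fix a norm on $J^m$.

The map $x\mapsto(x,x^*)$ embeds $\Sigma$ and $\Sigma'$ as uniform lattices in $G\times H$ \cite[Chapter 5]{CG90}. For compact $W\subset H$ put
\[
\Sigma(W)=\{x\in\Sigma:x^*\in W\},\qquad\Sigma'(W)=\Sigma'\cap\Sigma(W).
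\]
By discreteness of the lattices, these \emph{model sets} are uniformly discrete and have finite local complexity. By cocompactness, they are relatively dense if $W$ is large enough.

From now on matrices carry the operator norm. We call $f\in\Aut(G)$ \emph{$\eta$-good} if its matrix has entries in $2\Oo$ and
\[
\|f^{-1}\|\leq\eta,\qquad\|f^*\|\leq\eta.
\]
Such an $f$ maps $\Sigma$ into $\Sigma'$ and satisfies $f(x)^*=f^*(x^*)$.
\end{no}

\begin{proposition}\label{PropConstr}
There is $\eta>0$, depending only on the data of \S\ref{ParArith}, with the following property. Let $d$ be a metric with frame $(L_r)$, let $\theta>1$, and let $(f_n)_{n\geq1}$ be a bounded sequence of $\eta$-good automorphisms. Put $F_n=f_1\cdots f_n$ and assume that the maps $F_n^{-1}L_{\theta^n}$ lie in a compact subset of $\GL_m(\RR)$. Then there is a Delone set $\Lambda\subset\Sigma$ with trivial stabilizer which is linearly repetitive for $d$.
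\end{proposition}

The proof occupies the next two subsections.

\subsection{The substitution map}
\begin{no}
We work with the auxiliary left-invariant Riemannian metric $\varrho$ defined by the Euclidean norm of $\g$. Its open balls $V_t$ around $e$ satisfy $V_sV_t=V_{s+t}$, and an automorphism $f$ is $\|f\|$-Lipschitz for $\varrho$.

Fix $\gamma_0\in\Sigma\setminus\Sigma'$. Choose a compact symmetric identity neighbourhood $W\subset H$ containing $\gamma_0^*$, and $a>0$, such that $E_0:=\Sigma'(W)$ satisfies $E_0V_a=G$. Choose $\sigma\in(0,1)$ such that distinct points of $\Sigma(W^5)$ have $\varrho$-distance at least $\sigma$. Put
\[
\rho=3a+1,\qquad R=2\rho+1+a,
\]
and
\[
\Mm=\{M\subset\Sigma(W^5):e\in M,\ MV_{3a}=G\}.
\]
This is a non-empty compact subset of $\{0,1\}^{\Sigma(W^5)}$.
\end{no}

\begin{construction}[Substitution rule]
We modify $E_0$ in a bounded region. We insert a marker $\gamma_0$, and a copy of every pattern that may arise where the images of different points meet.

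Let $\Pp$ be the set of all $P\subset\Sigma'(W^3)\cap V_R$ with $V_{R-a}\subset PV_a$. It is finite, it contains $E_0\cap V_R$, and its members are non-empty. Choose points $\gamma_P\in E_0$ such that the balls $\gamma_PV_R$ are pairwise disjoint and contain neither $e$ nor $\gamma_0$. Define
\[
E=\{\gamma_0\}\ \cup\ \Big(E_0\setminus\bigcup_{P\in\Pp}\gamma_PV_R\Big)\ \cup\ \bigcup_{P\in\Pp}\gamma_PP.
\]
Choose $\ell$ such that $V_\ell$ contains $\gamma_0$ and all the balls $\gamma_PV_R$. Then
\[
e\in E\subset\Sigma(W^4),\qquad E\setminus\Sigma'=\{\gamma_0\},\qquad E\setminus V_\ell=E_0\setminus V_\ell,\qquad EV_{3a}=G.
\]
To check the last property, let $x\in G$. If $xV_a$ meets none of the balls $\gamma_PV_R$, it contains a point of $E_0\cap E$. Otherwise $x\in\gamma_PV_{R-a}V_{2a}\subset\gamma_PPV_{3a}$ for some $P$.

We now fix $\eta\in(0,\frac12]$ so small that $\eta(\ell+2R)\leq\sigma/4$ and that every linear map of $J^m$ of norm at most $\eta$ sends $W^5$ into $W$. For an $\eta$-good $f$ and a non-empty $M\subset G$ we define
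\[
\Phi_f(M)=\bigcup_{y\in M}\Big\{x\in f(y)E:\ \varrho(f^{-1}(x),y)<\varrho(f^{-1}(x),M)+\frac\sigma2\Big\}.
\]
Clearly $\Phi_f(gM)=f(g)\Phi_f(M)$ for all $g\in G$.
\end{construction}

\begin{lemma}\label{LemPhi}
Let $f$ be $\eta$-good, $M\in\Mm$ and $M'=\Phi_f(M)$.
\begin{enumerate}[(a)]
\item If $x\in G$ and $y\in M$ is nearest to $f^{-1}(x)$, then $f(y)E\cap xV_{\ell+2R}\subset M'$.
\item For $y\in M$, the sets $M'$ and $f(y)E$ agree on $f(y)V_{\ell+2R}$.
\item $M'\in\Mm$.
\item If two translates of members of $\Mm$ agree on $ZV_\rho$, where $Z\subset G$, then their images under $\Phi_f$ agree on $f(Z)$. In particular $\Phi_f$ is continuous on $\Mm$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $f^{-1}(V_{\ell+2R})\subset V_{\sigma/4}$. For $x'\in xV_{\ell+2R}$ and $y$ as in (a), we get
\[
\varrho(f^{-1}(x'),y)<\varrho(f^{-1}(x),M)+\tfrac\sigma4<\varrho(f^{-1}(x'),M)+\tfrac\sigma2,
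\]
which proves (a). If $x\in f(y)V_{\ell+2R}$, then $f^{-1}(x)$ is within $\sigma/4$ of $y$ and further than $3\sigma/4$ from all other points of $M$. So $y$ is the only point of $M$ satisfying the inequality in the definition of $\Phi_f$. This gives (b).

For (c), we have $M'\subset f(M)E\subset\Sigma(W\,W^4)$. Moreover $e\in M'$ by (b), and $M'V_{3a}=G$ by (a), since $3a\leq R$. For (d), whether $x$ belongs to $\Phi_f(M)$ depends only on the points of $M$ at distance less than $3a+\sigma/2<\rho$ from $f^{-1}(x)$.
\end{proof}

\subsection{Primitivity and recognizability}
In the next two lemmas $f$, $M$ and $M'$ are as in Lemma~\ref{LemPhi}.

\begin{lemma}[Primitivity]\label{LemPrim}
For all $x\in G$ and $y\in M$ there is $x'\in f(y)V_{\ell+2R}$ such that $x^{-1}M'$ and $x'^{-1}M'$ agree on $V_{2\rho+1}$.
\end{lemma}

\begin{proof}
Write $x=\gamma v$ with $\gamma\in E_0$ and $v\in V_a$. It suffices to find $u\in V_{\ell+R}$ such that $\gamma^{-1}M'$ and $u^{-1}E$ agree on $V_R$. Indeed, we can then take $x'=f(y)uv$, by Lemma~\ref{LemPhi}(b) and since $vV_{2\rho+1}\subset V_R$.

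If $\gamma=f(y')u$ with $y'\in M$ and $u\in V_{\ell+R}$, then this $u$ works by Lemma~\ref{LemPhi}(b). Otherwise $\gamma V_R$ is disjoint from $f(M)V_\ell$. In that case $M'\cap\gamma V_R\subset f(M)E_0\subset\Sigma'(W^2)$, so that
\[
P:=\gamma^{-1}M'\cap V_R\subset\Sigma'(W^3).
\]
Let $w\in\gamma V_{R-a}$ and let $y'\in M$ be nearest to $f^{-1}(w)$. The ball $wV_a\subset\gamma V_R$ contains a point of $f(y')E_0$. This point lies outside $f(y')V_\ell$, hence in $f(y')E$, and hence in $M'$ by Lemma~\ref{LemPhi}(a). Therefore $P\in\Pp$, and $u=\gamma_P$ works.
\end{proof}

\begin{lemma}[Recognizability]\label{LemRec}
If $g\in G$ and $gM'=M'$, then $f^{-1}(g)M=M$.
\end{lemma}

\begin{proof}
Since $e\in M'$, we have $g\in M'\subset\Sigma$. Since $f(M)\subset\Sigma'$, Lemma~\ref{LemPhi}(b) gives $M'\setminus\Sigma'=f(M)\gamma_0$. Distinct points of this set have distance at least $\sigma/\eta-2\ell\geq2\ell$. On the other hand, $M'\cap\Sigma'$ contains $e$ and the sets $\gamma_PP$, so it contains two distinct points of $V_\ell$.

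If $g\notin\Sigma'$, then $g$ maps $M'\cap\Sigma'$ isometrically into $M'\setminus\Sigma'$, which is impossible. So $g\in\Sigma'$. Then $g$ preserves $f(M)\gamma_0$, and therefore $f(M)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropConstr}]
An inverse limit of non-empty compact Hausdorff spaces is non-empty. So there are $M_n\in\Mm$, $n\geq0$, with $M_{n-1}=\Phi_{f_n}(M_n)$. Put $\Lambda=M_0$ and $F_0=1$.

If $g\Lambda=\Lambda$, then $F_n^{-1}(g)$ preserves $M_n$ by Lemma~\ref{LemRec}, and so it belongs to $M_n$. Its distance from $e\in M_n$ is at most $2^{-n}\varrho(e,g)$, which is less than $\sigma$ for large $n$. Hence $g=e$.

Next, suppose that two translates of $M_j$ agree on $ZV_{2\rho}$. By Lemma~\ref{LemPhi}(d), their images under $\Phi_{f_j}$ agree on $f_j(ZV_\rho)\supseteq f_j(Z)V_{2\rho}$. Starting from $Z=V_1$ and iterating, we see the following. If $x^{-1}M_n$ and $x'^{-1}M_n$ agree on $V_{2\rho+1}$, then $F_n(x)^{-1}\Lambda$ and $F_n(x')^{-1}\Lambda$ agree on $F_n(V_1)$.

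Let $b=\sup_n\|f_n\|$ and $t=3ab+\ell+2R$. We have $f_{n+1}(M_{n+1})V_{3ab}=G$. By Lemma~\ref{LemPrim}, every $V_{2\rho+1}$-pattern of $M_n$ thus has a copy centred in every translate of $V_t$. Consequently, every $F_n(V_1)$-pattern of $\Lambda$ has a copy centred in every translate of $F_n(V_t)$.

By the hypothesis on $F_n$ and Lemma~\ref{LemFrame}(a), there is $C\geq1$ with
\[
B_{\theta^n/C}\subset F_n(V_1)\qquad\text{and}\qquad F_n(V_t)\subset B_{C\theta^n}\qquad(n\geq0).
\]
Given $r\geq1$, take the least $n$ with $\theta^n\geq Cr$. This shows that $\Lambda$ is linearly repetitive with constant $C^2\theta$.
\end{proof}

\subsection{Existence of good automorphisms}
It remains to approximate a frame of automorphisms by products of good ones.

\begin{lemma}\label{LemApprox}
The data of \S\ref{ParArith} can be chosen so that there is a compact set $Q\subset\Aut(G)$ with the following property. For every $\eta>0$ there is $\eta'>0$ such that every $\alpha\in\Aut(G)$ with $\|\alpha^{-1}\|\leq\eta'$ lies in $fQ$ for some $\eta$-good $f$.
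\end{lemma}

\begin{proof}
For a bracket $c$, let $T(c)$ be the group of diagonal automorphisms with positive entries, and $N(c)$ the group of upper unitriangular automorphisms. We first arrange that
\begin{equation}\label{EqIwasawa}
\Aut(c)=T(c)N(c)Q_0\quad\text{for some compact }Q_0\subset\Aut(c).
\end{equation}
By the Levi and Iwasawa decompositions, a real linear algebraic group is a product $TNQ_0$. Here $T$ is the identity component of a split torus, $N$ is a unipotent group normalized by $T$, and $Q_0$ is compact. In a suitable real basis, $T$ is diagonal and $N$ is upper unitriangular; see \cite{BT65} and \cite[Chapters 2 and 3]{PR94}.

So the set of brackets which are isomorphic to that of $\g$ and satisfy \eqref{EqIwasawa} is non-empty. It is defined by a first-order formula over $\Alg$. Indeed, $\g$ is definable over $\Alg$, and \eqref{EqIwasawa} says that for some $b$ every automorphism has the form $tuq$ with $t\in T(c)$, $u\in N(c)$ and $\|q\|,\|q^{-1}\|\leq b$. By \S\ref{ParSemi} this set contains a bracket with entries in a number field $K\subset\RR$. We use the corresponding basis, and write $T=T(c)$ and $N=N(c)$.

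By Minkowski's theorem there is $\beta\in2\Oo$ with $\beta>1$ whose images under all other embeddings of $K$ have absolute value less than $1$. The group $T$ consists of the matrices $\diag(\beta^{n_1},\dots,\beta^{n_m})$ with real $n_i$ such that $n_i+n_j=n_l$ whenever $c_{ij}^l\neq0$. These equations are rational. Hence $T=\Theta T_0$, where $\Theta$ consists of the elements with integer exponents and $T_0\subset T$ is compact.

The group $N$ consists of the real points of a unipotent $K$-group $\mathbf N$, and $\mathbf N(\Oo)$ is cocompact in $\mathbf N(K\otimes\RR)$ \cite[Chapter 4]{PR94}. Applying this to the points $(u,1)$, we find a constant $C$ and a compact set $N_0\subset N$ such that every $u\in N$ lies in $\nu N_0$ for some $\nu\in\mathbf N(\Oo)$ with $\|\nu^*\|\leq C$.

Put $Q=N_0T_0Q_0$. Since $T$ normalizes $N$, we have $\Aut(c)=\Theta NT_0Q_0$. So every automorphism $\alpha$ can be written as
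\[
\alpha=fq,\qquad f=\diag(\beta^{n_1},\dots,\beta^{n_m})\,\nu,
\]
with $n_i\in\ZZ$, $q\in Q$ and $\nu$ as above. If $\|\alpha^{-1}\|\to0$, then $f^{-1}=q\alpha^{-1}\to0$. The diagonal entries of $f^{-1}$ are the $\beta^{-n_i}$, so $\min_in_i\to\infty$. Therefore $f$ eventually has entries in $2\Oo$, and $\|f^*\|\to0$.
\end{proof}

\begin{proposition}\label{PropSuff}
If $\g$ is definable over $\Alg$ and $d$ is self-similar, then $G$ contains a linearly repetitive Delone set with trivial stabilizer.
\end{proposition}

\begin{proof}
Let $(L_r)$ be a frame of automorphisms. Choose the arithmetic data and $Q$ by Lemma~\ref{LemApprox}, and enlarge $Q$ so that $L_1\in Q$. Take $\eta$ from Proposition~\ref{PropConstr} and the corresponding $\eta'$. For an integer $\theta\geq2$ put $\alpha_n=L_{\theta^n}$. By Lemma~\ref{LemFrame}(a) and (b), we have $\|\alpha_n^{-1}\alpha_{n-1}\|\leq\kappa^2/\theta$, and the sequence $\alpha_{n-1}^{-1}\alpha_n$ is bounded. Fix $\theta$ so large that $\kappa^2\|q^{-1}\|/\theta\leq\eta'$ for all $q\in Q$.

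We choose $f_n$ recursively so that $q_n:=F_n^{-1}\alpha_n\in Q$, starting from $q_0=L_1$. Given $q_{n-1}$, the automorphism
\[
\alpha=F_{n-1}^{-1}\alpha_n=q_{n-1}\alpha_{n-1}^{-1}\alpha_n
\]
satisfies $\|\alpha^{-1}\|\leq\eta'$. Hence $\alpha=f_nq_n$ with $f_n$ $\eta$-good and $q_n\in Q$, as required. The sequence $f_n=q_{n-1}\alpha_{n-1}^{-1}\alpha_nq_n^{-1}$ is bounded, so Proposition~\ref{PropConstr} applies.
\end{proof}

\section{The classification theorems}\label{SecClass}

We now combine the preceding three sections, first for Lie groups and then for finitely generated groups.

\subsection{Nilpotent Lie groups}
\begin{proof}[Proof of Theorem~\ref{ThmMain}]
Theorem~\ref{ThmFree} gives (i)$\Rightarrow$(ii), and the converse is trivial. Propositions~\ref{PropNec} and~\ref{PropSuff} give (i)$\Leftrightarrow$(iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorMain}]
Part (a) holds because the metric of a dilation group is self-similar. Part (b) follows from Lemma~\ref{LemRiem}. For (c), a group with positively gradable Lie algebra carries a metric which makes it a dilation group \cite{HS90}. Conversely, if $(L_r)$ is a frame of automorphisms, then $L_k^{-1}L_1$ is an automorphism of norm less than $1$ for integers $k>\kappa^2$. A Lie algebra with a contracting automorphism is positively gradable \cite{Sie86}.
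\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmFLC}]
Use Proposition~\ref{PropRigid}(a) in one direction and the model sets of \S\ref{ParArith} in the other.
\end{proof}

\subsection{Finitely generated groups}
We need to know that linear repetitivity passes to subgroups of finite index.

\begin{lemma}\label{LemIndex}
Let $\Gamma$ be a finitely generated group with a word metric, let $\Gamma_0<\Gamma$ have finite index $k$, and let $\omega\in\Aa^\Gamma$ be linearly repetitive with constant $C$. For all $r\geq1$ and $x,y\in\Gamma$ there is $x'\in x\Gamma_0$ with $x'\sim_rx$ and $d(x',y)<(2C+2)^kr$.
\end{lemma}

\begin{proof}
Fix $x$ and $r$. Let $I(y,s)$ be the image of $\{x'\in yB_s:x'\sim_rx\}$ in $\Gamma/\Gamma_0$, and let $i(s)=\max_y\#I(y,s)$. If $s\geq r$ and $y'\sim_{2s}y$, then $I(y',s)=y'y^{-1}I(y,s)$. Linear repetitivity therefore gives
\[
\#I(z,(2C+1)s)\geq i(s)\qquad\text{for all }z\in\Gamma.
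\]
Put $s_j=(2C+2)^jr$. Since $1\leq i(s_0)\leq\dots\leq i(s_k)\leq k$, there is $j<k$ with $i(s_j)=i(s_{j+1})$. Let $s=(2C+1)s_j$, and let $z,z'$ be adjacent. The sets $I(z,s)$ and $I(z',s)$ have at least $i(s_j)$ elements each. Both lie in $I(z,s_{j+1})$, which has at most that many, so they are equal. Hence $I(z,s)$ does not depend on $z$, and $x\Gamma_0\in I(x,s)=I(y,s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmDiscrete}]
Let $\Gamma_0<\Gamma$ be a subgroup of finite index which is a lattice in $G$, and give $G$ a left-invariant Riemannian metric. On $\Gamma_0$ this metric is bi-Lipschitz equivalent to the word metric of $\Gamma$. The implication (ii)$\Rightarrow$(i) is trivial.

(i)$\Rightarrow$(iii). Write $\Gamma=\Gamma_0F$ with $F$ finite, and put $\omega_0(\gamma)=(\omega(\gamma t))_{t\in F}$ for $\gamma\in\Gamma_0$. This configuration has trivial stabilizer and is linearly repetitive by Lemma~\ref{LemIndex}. By \S\ref{ParSusp} and Proposition~\ref{PropNec}, the Riemannian metric is self-similar. So $\g$ is stratifiable by Lemma~\ref{LemRiem}.

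(iii)$\Rightarrow$(ii). The $\QQ$-span of $\Gamma_0$ is a rational form of $\g$. It is stratifiable over $\QQ$, because in characteristic zero stratifiability is invariant under field extensions \cite{Cor16}. Choose a rational basis adapted to such a stratification. The lattice $\Gamma_0$ contains an additive lattice of $\g$ \cite[Section 5.4]{CG90}. After multiplying the basis by an integer, we are therefore in the setting of \S\ref{ParArith} with $K=\QQ$ and $\Sigma\subset\Gamma_0$.

By Lemma~\ref{LemRiem} the dilations $\delta_r$ form a frame, and $\delta_\theta$ is $\eta$-good if $\theta$ is a large even integer. Proposition~\ref{PropConstr}, with $f_n=\delta_\theta$, yields a linearly repetitive Delone set $\Lambda\subset\Gamma_0$ with trivial stabilizer. Let $\omega\in\{0,1\}^\Gamma$ be its indicator function.

Every point of $\Gamma$ is at bounded distance from $\Lambda$, and every copy of a pattern centred at a point of $\Lambda$ is again centred at a point of $\Lambda$. Hence $\omega$ and $\omega|_{\Gamma_0}$ are linearly repetitive. By Theorem~\ref{ThmFree} and \S\ref{ParSusp}, the $\Gamma_0$-orbit closure $\Omega$ of $\omega$ is minimal, uniquely ergodic and free. Its elements are indicator functions of non-empty subsets of $\Gamma_0$. The $\Gamma$-orbit closure of $\omega$ is therefore the disjoint union of the sets $\gamma\Omega$ over $\gamma\Gamma_0\in\Gamma/\Gamma_0$. This is the induced system, which inherits all three properties.
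\end{proof}

\section{Beyond nilpotent groups}\label{SecSL}

In this last section congruence subgroups take the place of dilated lattices. We use a special case of a theorem of Salehi Golsefidy \cite[Theorem 1]{SG19}. Let $\Gamma<\GL_N(\ZZ)$ be infinite and finitely generated, and assume that the identity component of its Zariski closure is perfect. Then the Cayley graphs of the reductions of $\Gamma$ modulo $3^n$, with respect to a fixed finite symmetric generating set, form a family of expanders.

\begin{proposition}\label{PropToep}
For every such $\Gamma$ there is $\omega\in\{0,1\}^\Gamma$ which is linearly repetitive for the word metric and whose orbit closure is minimal, uniquely ergodic and strongly aperiodic.
\end{proposition}

\begin{proof}
Let $\Gamma(3^n)$ be the kernel of reduction modulo $3^n$. Matrix entries grow at most exponentially with word length, so $\Gamma(3^n)$ is $an$-separated for some $a>0$. Expanders have logarithmic diameter and the index is at most $3^{nN^2}$, so $\Gamma(3^n)$ is $bn$-dense for some $b\in\NN$. In particular it contains a non-trivial element of length at most $2bn+1$.

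Fix an integer $\theta>(2b+1)/a$, and put $\Gamma_0=\Gamma$ and $\Gamma_k=\Gamma(3^{\theta^k})$ for $k\geq1$. These normal subgroups decrease strictly and have trivial intersection. Define
\[
\omega(\gamma)=1\quad\Longleftrightarrow\quad\gamma\in\Gamma_k\setminus\Gamma_{k+1}\text{ for some even }k.
\]
Then $\omega$ is constant on every coset of $\Gamma_k$ other than $\Gamma_k$ itself. Inside $\Gamma_k$ it takes each of its two values on a whole coset of $\Gamma_{k+2}$.

\emph{Linear repetitivity.} Given $r\geq1$, take the least $k\geq1$ with $a\theta^k\geq2r$. A ball $xB_r$ contains at most one point of $\Gamma_k$. If it contains none, then $hx\sim_rx$ for all $h\in\Gamma_k$. If it contains $\gamma$, then $hx\sim_rx$ for all $h\in\Gamma_k$ with $\omega(h\gamma)=\omega(\gamma)$. In both cases the points equivalent to $x$ include a coset of $\Gamma_{k+2}$. Such a coset is $b\theta^{k+2}$-dense, and $\theta^k=O(r)$. So $\omega$ is linearly repetitive, and its orbit closure $\Omega$ is minimal.

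\emph{Freeness.} A translate $\gamma\omega$ is non-constant on exactly one coset of $\Gamma_k$, namely $\gamma\Gamma_k$. On this coset it takes both values within distance $b\theta^{k+2}$ of $e$. Its values on the other cosets are determined by $\gamma\Gamma_k$. These properties pass to limits. Recording the exceptional cosets thus defines a continuous equivariant map
\[
\pi:\Omega\to\widehat\Gamma:=\varprojlim\Gamma/\Gamma_k,
\]
which is onto because $\Gamma$ is dense in $\widehat\Gamma$. Since $\Gamma$ acts freely on $\widehat\Gamma$, it acts freely on $\Omega$.

\emph{Unique ergodicity.} If $\pi(\omega')\notin\Gamma$, then each element of $\Gamma$ lies outside some exceptional coset of $\omega'$. In that case $\pi(\omega')$ determines $\omega'$. Haar measure is the only invariant probability measure on $\widehat\Gamma$, and the countable set $\Gamma$ is null for it. So Haar measure has exactly one lift to $\Omega$, and this lift is the unique invariant probability measure.
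\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmSL}]
Let $\Gamma$ be the group of elements of norm one in an order of an indefinite quaternion division algebra over $\QQ$. It is a uniform lattice in $G=\SL_2(\RR)$ \cite[Chapter 4]{PR94}. Left multiplication on the order embeds $\Gamma$ in $\GL_4(\ZZ)$. By the Borel density theorem its Zariski closure is a form of $\SL_2$, which is perfect.

Take $\omega$ and its orbit closure $\Omega$ from Proposition~\ref{PropToep}, and let $\Lambda=\omega^{-1}(1)$. This is a Delone set in $G$. It is linearly repetitive, since the word metric and any left-invariant Riemannian metric are bi-Lipschitz equivalent on $\Gamma$. The map $[g,\omega']\mapsto g\,\omega'^{-1}(1)$ from $G\times_\Gamma\Omega$ onto the hull of $\Lambda$ is continuous and equivariant. It is injective because each $\omega'^{-1}(1)$ is a non-empty subset of $\Gamma$. By \S\ref{ParSusp} the hull is minimal, uniquely ergodic and strongly aperiodic.

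Finally, suppose that the number of patterns $x^{-1}\Lambda\cap B_r$, $x\in\Lambda$, were bounded in $r$. Then $\{x^{-1}\Lambda:x\in\Lambda\}$ would be finite, and $\Lambda$ would have a non-trivial stabilizer. Hence the pattern complexity is unbounded.
\end{proof}

\begin{remark}
The same proof applies to every connected Lie group with a uniform lattice isomorphic to a group as in Proposition~\ref{PropToep}.
\end{remark}

\end{document}
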